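\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\tS}{\tilde{S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title[Hamiltonian systems hyperbolic at infinity]{A Short Proof of
G\"urel's Theorem on Hamiltonian Systems Hyperbolic at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


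\begin{abstract}
We give a short finite-dimensional proof of G\"urel's theorem on
periodic orbits of compactly supported perturbations of hyperbolic
linear Hamiltonian systems. It rests on a logarithmic bound for the
boundary depth of an iterated discrete action. The proof applies to all
hyperbolic quadratic forms and produces a simple orbit of every
sufficiently large prime period. It also shows that, in any dimension,
two non-degenerate fixed points force infinitely many periodic orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:main}

\subsection{Introduction}
This paper concerns time-periodic Hamiltonians $H$ on $\R^{2n}$ that
agree, off a compact set, with a \emph{hyperbolic} quadratic form $Q$.
This means that the spectrum of the linear vector field $X_Q$ avoids the
imaginary axis. G\"urel \cite{Gu} proved, when this spectrum is real,
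that a non-degenerate fixed point of the time-one map $\varphi_H$ with
non-zero mean index forces infinitely many periodic orbits. We deduce
her theorem, with a stronger conclusion, from Morse theory on Euclidean
space.

The theorem belongs to the circle of the Hofer--Zehnder conjecture
\cite[p.~263]{HZ}, according to which a Hamiltonian diffeomorphism with
more fixed points than topology requires has infinitely many periodic
orbits. Shelukhin \cite{Sh} established a homological form of that
conjecture for a class of closed manifolds containing $\CP^n$. For
systems linear at infinity, Abbondandolo conjectured that two
non-degenerate fixed points suffice, and proved this in the plane; see
\cite[Theorem 5.1.9]{Ab} and the discussion in \cite{Gu,Li}. Masci
\cite{Mas} obtained an analogue of G\"urel's theorem for a class of
asymptotically unitary maps, and Li \cite{Li} extended it to compactly
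supported perturbations of all non-degenerate quadratic Hamiltonians.

The proofs in \cite{Gu,Li,Mas} use Floer homology on $\R^{2n}$. The one
in \cite{Gu} compares the iterates of two nearby prime orders. It needs a
maximum principle for the Floer and continuation equations, a
modification of $Q$ depending on the two primes, Hofer-type estimates for
the modified iterates, and a bound on gaps between primes.

None of these is used here. Instead, we cut a loop of period $k+l$ into
loops of periods $k$ and $l$. Hyperbolicity allows us to truncate the
discrete action of period $k$ to a function $F_k$ in which neighboring
points interact through bounded terms. Then $F_{k+l}$ differs from the
direct sum $F_k\oplus F_l$ by at most a constant independent of $k$ and
$l$. Now consider the boundary depth $\beta$, the longest lifetime of a
homology class of a sublevel set that eventually dies. The depth of a
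direct sum is at most the \emph{maximum} of the depths of the summands,
and hence $\beta(F_k)=O(\log k)$. If $\varphi_H$ has finitely many fixed
points and no simple orbit of prime period $p$, the gaps between the
critical values of $F_p$ are of order $p$. For large $p$, no two critical
points can then cancel in homology, and this leaves room for only one
homologically non-trivial fixed point, of mean index zero.

The tools are known. The discrete action is Chaperon's \cite{Cha}.
Boundary depth is due to Usher, who also studied it for tensor products
\cite{Us}; the barcode of a tensor product is computed in
\cite[Proposition 9.1]{Zh}. Setting a bound on the depth against growth
under prime iterations is the strategy of \cite{Sh}, which Allais
\cite{Al} carried out with generating functions on $\CP^n$. Contracting
one piece of a long loop at a time recalls the argument of Bangert and
Klingenberg \cite{BK} for closed geodesics. What appears to be new is the
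truncation and the resulting logarithmic bound.

\subsection{Main results}
We write $\Fix(\varphi_H)$ for the fixed point set of $\varphi_H$ and
$\Delta_H(z)$ for the mean index \cite{SZ} of a fixed point $z$. A
$k$-periodic orbit is \emph{simple} if its least period is $k$.

\begin{Theorem}
\label{thm:main}
Let $H\colon S^1\times\R^{2n}\to\R$ agree with a hyperbolic quadratic
form $Q$ off a compact set, and let $\Fix(\varphi_H)$ be finite. If some
fixed point $z$ is non-degenerate and $\Delta_H(z)\neq0$, then
$\varphi_H$ has a simple $p$-periodic orbit for every sufficiently large
prime $p$.
\end{Theorem}

This contains \cite[Theorem 1.1]{Gu}, where the eigenvalues of $X_Q$ are
real and the conclusion is that the periods are unbounded. G\"urel's
extension to degenerate, homologically non-trivial points
\cite[Theorem 4.1]{Gu} is contained in Theorem \ref{thm:general} below.
The same argument settles Abbondandolo's conjecture for the Hamiltonians
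considered here.

\begin{Theorem}
\label{thm:two}
Let $H\colon S^1\times\R^{2n}\to\R$ agree with a hyperbolic quadratic
form off a compact set, and let $\Fix(\varphi_H)$ be finite. If at least
two fixed points are non-degenerate, then $\varphi_H$ has a simple
$p$-periodic orbit for every sufficiently large prime $p$.
\end{Theorem}

\begin{Remark}
Results of the type of Theorem \ref{thm:two} are proved in \cite{Gu,Li}
in dimensions two and four. On the other hand, our method needs
hyperbolicity, and it does not recover the non-hyperbolic cases treated
in \cite{Li,Mas}.
\end{Remark}

\subsection{Organization of the paper}
Section \ref{sec:conventions} fixes notation and lists the facts we need
from Morse theory. In Section \ref{sec:depth} we construct the functions
$F_k$ and bound their depth. Section \ref{sec:proofs} contains the proofs
of Theorems \ref{thm:main} and \ref{thm:two}, followed by the extension
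to degenerate fixed points.

\section{Conventions and notation}
\label{sec:conventions}

Points of $\R^{2n}$ are written $z=(x,y)$ with $x,y\in\R^n$. We take
$\omega=\sum dy_i\wedge dx_i$ and $i_{X_H}\omega=-dH$. Hamiltonians are
smooth, $S^1=\R/\Z$, the flow of $H$ is $\varphi_H^t$, and
$\varphi=\varphi_H=\varphi^1_H$. A fixed point $z$ is
\emph{non-degenerate} if $\ker(d\varphi(z)-I)=0$. As in \cite{Gu}, the
mean index is positive at a non-degenerate maximum of a $C^2$-small
autonomous Hamiltonian. Homology has coefficients in $\Z_2$.

Call a smooth function $F$ on a Euclidean space \emph{tame} if $F=q+h$,
where $q$ is a non-degenerate quadratic form and both $h$ and $\nabla h$
are bounded. Then $|\nabla F|\to\infty$ at infinity, so the critical set
is compact and the Palais--Smale condition holds. If $F$ and $G$ are
tame, so is $(F\oplus G)(u,v)=F(u)+G(v)$. For $t\in\R\cup\{\infty\}$, put
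$$
V^t(F)=\Ho_*\big(\{F<t\},\{F<t_0\}\big),
$$
where $t_0$ is any number below $t$ and below all critical values. The
choice of $t_0$ is immaterial, and inclusions induce maps
$V^s(F)\to V^t(F)$ for $s\le t$.

The \emph{critical group} of an isolated critical point $w$ with
$F(w)=c$ is
$$
C_*(F,w)=\Ho_*\big(\{F<c\}\cup\{w\},\{F<c\}\big).
$$
It depends only on the germ of $F$ at $w$. For non-degenerate $w$ it is
$\Z_2$, in degree equal to the Morse index $\ind(w)$. We use two textbook
facts, valid for tame $F$; see \cite[Chapter I]{Ch} and \cite{AM}.

\begin{itemize}
\item[(M1)] Suppose that $F$ has finitely many critical points, and that
$a<b\leq\infty$ are regular values with at most one critical value
between them. Then $\Ho_*(\{F<b\},\{F<a\})$ is the direct sum of the
groups $C_*(F,w)$ with $a<F(w)<b$.
\item[(M2)] Suppose that $F$ is Morse, and fix a Morse--Smale metric
uniformly equivalent to the Euclidean one. In the Morse complex $\CM(F)$,
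the critical points with $F<t$ span a subcomplex $\CM^t(F)$ whose
homology is $V^t(F)$, naturally in $t$. For the product metric,
$\CM(F\oplus G)=\CM(F)\otimes\CM(G)$.
\end{itemize}

\section{Maximum principle and boundary depth}
\label{sec:depth}

From now on $H$ agrees with a hyperbolic form $Q$ off a compact set. In
this section we realize the fixed points of $\varphi^k$ as the critical
points of a tame function of depth $O(\log k)$.

\subsection{The discrete action}
\label{sec:action}
The stable and unstable spaces $E^s$ and $E^u$ of $X_Q$ are
complementary. They are Lagrangian, because the flow preserves $\omega$.
Choose a basis of $E^s$ orthonormal for the inner product
$\int_0^\infty\langle\varphi_Q^tu,\varphi_Q^tv\rangle\,dt$, and complete
it to a symplectic basis by vectors of $E^u$. In the resulting
coordinates,
$$
\varphi_Q^t(x,y)=\big(B_tx,\,(B_t^T)^{-1}y\big),
\qquad \|B_t\|<1\ \text{ for } t>0 .
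$$

The Hessian of $H$ is bounded. Hence we can fix $N\geq2$ such that
$\sup\|d\psi-I\|<1/2$ for every map
$\psi=\varphi_H^t\circ(\varphi_H^s)^{-1}$ with $|t-s|\le1/N$. Consider
the $N$-periodic sequence
$\psi_j=\varphi_H^{(j+1)/N}\circ(\varphi_H^{j/N})^{-1}$, and write
$\psi_j(x,y)=(X,Y)$. The derivative of $(x,y)\mapsto(x,Y)$ is everywhere
within $1/2$ of $I$, so this map is a diffeomorphism of $\R^{2n}$. The
form $y\,dx+X\,dY$ is closed, and thus it is the differential of a
function $S_j(x,Y)$, which we normalize by $S_j(0,0)=0$. In other words,
\begin{equation}
\label{eq:gen}
\psi_j(x,y)=(X,Y)\iff y=\p_xS_j(x,Y)\ \text{ and }\ X=\p_YS_j(x,Y).
\end{equation}
Since $\psi_j=\varphi_Q^{1/N}$ off a compact set,
$$
S_j(x,Y)=\langle Bx,Y\rangle+g_j(x,Y),\qquad B=B_{1/N},
$$
where $\nabla g_j$ has compact support. In particular, $g_j$ is bounded.

The \emph{discrete action} of period $k$ is the following function of a
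cyclic sequence of points $z_j=(x_j,y_j)$, $j\in\Z/Nk\Z$:
$$
A_k=\sum_j\big(S_j(x_j,y_{j+1})-\langle x_j,y_j\rangle\big).
$$
By \eqref{eq:gen}, its critical points are the sequences with
$z_{j+1}=\psi_j(z_j)$ for all $j$. They correspond bijectively to the
points $z_0\in\Fix(\varphi^k)$. Linearizing these equations identifies
the kernel of the Hessian with $\ker(d\varphi^k(z_0)-I)$.

For $z\in\Fix(\varphi)$, let $z^k$ be the critical point of $A_k$ with
$z_0=z$. It is the sequence $z^1$ repeated $k$ times, so
\begin{equation}
\label{eq:action}
A_k(z^k)=kA_1(z^1).
\end{equation}
The symplectic Morse index theorem states that $\ind(z^k)-nNk$ is the
Conley--Zehnder index of the path $d\varphi_H^t(z)$, $0\le t\le k$, with
the index extended to degenerate paths by lower semicontinuity; see
\cite[Proposition 2.5]{Maz} and also \cite{RS}. This is a statement about
the linearized flow alone. The Conley--Zehnder index is within $n$ of the
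mean index \cite{SZ}, and therefore
\begin{equation}
\label{eq:index}
\big|\ind(z^k)-nNk-k\Delta_H(z)\big|\le n .
\end{equation}

\subsection{Truncation}
Put $\lambda=\|B\|<1$, $M=\max_j\sup|\nabla g_j|$ and $R=M/(1-\lambda)$.
Pick a bounded smooth function $\chi\colon\R\to\R$ with $0\le\chi'\le1$
and $\chi(s)=s$ for $|s|\le R+1$. Let $\rho\colon\R^n\to\R^n$ apply
$\chi$ to each coordinate, so that $|\rho(x)|\le|x|$ and $\|d\rho\|\le1$.
Define
\begin{gather*}
\tS_j(x,Y)=\langle B\rho(x),\rho(Y)\rangle+g_j(x,Y),\\
F_k=\sum_{j\in\Z/Nk\Z}\big(\tS_j(x_j,y_{j+1})-\langle x_j,y_j\rangle\big).
\end{gather*}
The functions $\tS_j$ and their gradients are bounded. Thus $F_k$ is
tame, and its quadratic part $-\sum\langle x_j,y_j\rangle$ has index
$nNk$.

\begin{Proposition}[Maximum Principle]
\label{prop:max}
For every $k$, the functions $F_k$ and $A_k$ have the same critical
points and coincide near them.
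\end{Proposition}

\begin{proof}
At a critical point of $F_k$ we have $x_{j+1}=\p_Y\tS_j(x_j,y_{j+1})$ and
$y_j=\p_x\tS_j(x_j,y_{j+1})$. Hence
$$
|x_{j+1}|\le\lambda|x_j|+M
\quad\text{and}\quad
|y_j|\le\lambda|y_{j+1}|+M .
$$
The same inequalities hold at a critical point of $A_k$. Taking the
maximum over the cyclic index $j$ gives $|x_j|,|y_j|\le R$ in both cases.
Finally, $F_k=A_k$ wherever all $|x_j|$ and $|y_j|$ are at most $R+1$.
\end{proof}

\subsection{Boundary depth}
The \emph{boundary depth} $\beta(F)$ of a tame function is the infimum of
the numbers $\delta\geq0$ with the following property: for all $t\in\R$,
every class in $V^t(F)$ that vanishes in $V^\infty(F)$ already vanishes
in $V^{t+\delta}(F)$.

\begin{Theorem}
\label{thm:log}
We have $\beta(F_k)=O(\log k)$ as $k\to\infty$.
\end{Theorem}

The theorem follows from the first two parts of the next lemma, which
involves no dynamics. The third part is used in Section \ref{sec:proofs}.

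\begin{Lemma}
\label{lemma:depth}
Let $F=q+h$ and $G$ be tame functions.
\begin{itemize}
\item[(i)] If $|F-G|\le\eps$ everywhere, then
$\beta(F)\le\beta(G)+2\eps$ and $V^\infty(F)\cong V^\infty(G)$. In
particular, $\beta(F)$ is finite, and $V^\infty(F)$ is $\Z_2$ in degree
$\ind q$.
\item[(ii)] $\beta(F\oplus G)\le\max\{\beta(F),\beta(G)\}$.
\item[(iii)] If $F$ has finitely many critical points $w$, and any two
distinct critical values differ by more than $\beta(F)$, then
$\bigoplus_wC_*(F,w)\cong V^\infty(F)$ as graded vector spaces.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $K=\max_j\sup|\tS_j|$. Split a sequence of $N(k+l)$ points into its
first $Nk$ and last $Nl$ points. Then $F_{k+l}$ and $F_k\oplus F_l$ are
functions on the same space. Their defining sums differ only in the two
terms $\tS_j$ with $j=Nk-1$ and $j=N(k+l)-1$, whose second arguments
$y_{Nk}$ and $y_0$ are exchanged. Hence
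$|F_{k+l}-F_k\oplus F_l|\le4K$. By (i) and (ii),
$$
\beta(F_{k+l})\le\max\{\beta(F_k),\beta(F_l)\}+8K .
$$
An integer in $[2,2^m]$ is a sum of two integers in $[1,2^{m-1}]$. So, by
induction on $m$, we get $\beta(F_k)\le\beta(F_1)+8Km$ for all
$k\le2^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:depth}]
(i) Inclusions of sublevel sets give maps $V^t(F)\to V^{t+\eps}(G)$ and
$V^t(G)\to V^{t+\eps}(F)$, which are mutually inverse for $t=\infty$. Let
$\delta>\beta(G)$. A class in $V^t(F)$ that vanishes in $V^\infty(F)$ is
killed by the second arrow of
$$
V^t(F)\to V^{t+\eps}(G)\to V^{t+\eps+\delta}(G)\to
V^{t+2\eps+\delta}(F).
$$
This proves the inequality. For the last assertion take $G=q$. The group
$V^t(q)$ is zero for $t\le0$, and for $t>0$ it maps isomorphically to
$V^\infty(q)$, which is $\Z_2$ in degree $\ind q$. In particular,
$\beta(q)=0$.

(ii) By (i), after small compactly supported perturbations we may assume
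that $F$ and $G$ are Morse, and use (M2). The \emph{level} $F(c)$ of a
chain $c$ is the largest value of $F$ at a critical point occurring in
$c$. Gaussian elimination brings a finite-dimensional filtered complex
to its normal form \cite{Ba}: there is a basis $\{e_m,u_i,v_i\}$ of
$\CM(F)$ with $\p e_m=0$ and $\p u_i=v_i$, such that each $\CM^t(F)$ is
spanned by the basis vectors it contains. Since $\dim V^\infty(F)=1$,
there is just one vector $e_m=e$. The cycle $v_i$ lies in $\CM^t(F)$ for
$t>F(v_i)$ and bounds there only for $t>F(u_i)$. Hence
$F(u_i)-F(v_i)\le\beta(F)$.

Let $\pi$ be the projection onto $e$ along the other basis vectors.
Define $\eta$ by $\eta v_i=u_i$ and $\eta u_i=\eta e=0$. Then $\pi$ does
not raise the level, $\eta$ raises it by at most $\beta(F)$, and
$$
\p\eta+\eta\p=1-\pi,\qquad \pi\p=\p\pi=0 .
$$
Let $\p'$, $\pi'$ and $\eta'$ be the corresponding operators for $G$. On
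the tensor product, with differential $D=\p\otimes1+1\otimes\p'$, set
$$
P=\eta\otimes1+\pi\otimes\eta'.
$$
This operator raises the level by at most $\max\{\beta(F),\beta(G)\}$,
and
$$
DP+PD=(1-\pi)\otimes1+\pi\otimes(1-\pi')=1-\pi\otimes\pi'.
$$
Since $(\pi\otimes\pi')D=0$, every boundary $c$ satisfies $c=D(Pc)$. This
proves (ii).

(iii) Let $c_1<\dots<c_r$ be the critical values. Choose
$\delta>\beta(F)$ and $t_0<c_1<t_1<\dots<c_r<t_r$ such that, for
$i\geq1$, the interval $[t_i,t_i+\delta]$ contains no critical value.
Then $V^{t_i}(F)\to V^{t_i+\delta}(F)$ is an isomorphism, and so
$V^{t_i}(F)\to V^\infty(F)$ is injective. We obtain a filtration
$$
0=V^{t_0}(F)\subset V^{t_1}(F)\subset\dots\subset V^{t_r}(F)=V^\infty(F).
$$
By the exact sequence of a triple, its successive quotients are the
groups $\Ho_*(\{F<t_i\},\{F<t_{i-1}\})$. Now apply (M1).
\end{proof}

\section{Proofs and generalizations}
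\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:two}}
Both theorems are consequences of the following statement.

\begin{Proposition}
\label{prop:key}
Let $\Fix(\varphi)$ be finite. If $p$ is a sufficiently large prime and
$\varphi$ has no simple $p$-periodic orbit, then
\begin{equation}
\label{eq:key}
\bigoplus_{z\in\Fix(\varphi)}C_*(A_p,z^p)\cong\Z_2,
\quad\text{in degree } nNp .
\end{equation}
\end{Proposition}

\begin{proof}
Choose $a>0$ such that distinct critical values of $A_1$ differ by at
least $a$. As $p$ is prime, the hypothesis gives
$\Fix(\varphi^p)=\Fix(\varphi)$. By Proposition \ref{prop:max}, the
critical points of $F_p$ are the points $z^p$, with the same values and
critical groups as for $A_p$. By \eqref{eq:action}, distinct critical
values of $F_p$ differ by at least $pa$. For large $p$ this exceeds
$\beta(F_p)$, by Theorem \ref{thm:log}. Parts (i) and (iii) of Lemma
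\ref{lemma:depth} now give \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
For all large primes $p$, none of the finitely many matrices
$d\varphi(z)$, $z\in\Fix(\varphi)$, has a primitive $p$th root of unity
as an eigenvalue. Thus
\begin{equation}
\label{eq:adm}
\ker(d\varphi^p(z)-I)=\ker(d\varphi(z)-I)
\quad\text{for all } z\in\Fix(\varphi).
\end{equation}
Suppose that $p$ is large and that there is no simple $p$-periodic orbit.
If $z$ is non-degenerate, then so is $z^p$, and it contributes $\Z_2$ in
degree $\ind(z^p)$ to \eqref{eq:key}. There can be only one such $z$,
which proves Theorem \ref{thm:two}. Moreover, $\ind(z^p)=nNp$, and so
$p\,|\Delta_H(z)|\le n$ by \eqref{eq:index}. When $\Delta_H(z)\neq0$,
this fails for large $p$, which proves Theorem \ref{thm:main}.
\end{proof}

\subsection{Degenerate fixed points}
An isolated fixed point $z$ is called \emph{homologically non-trivial}
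when its local Floer homology $\HF(H,z)$ does not vanish. The next result
contains \cite[Theorems 4.1 and 4.5]{Gu}.

\begin{Theorem}
\label{thm:general}
Let $H\colon S^1\times\R^{2n}\to\R$ agree with a hyperbolic quadratic
form off a compact set, and let $\Fix(\varphi_H)$ be finite. Suppose that
\begin{itemize}
\item[(a)] some homologically non-trivial fixed point $z$ has
$\Delta_H(z)\neq0$, or
\item[(b)] $\sum_{z\in\Fix(\varphi_H)}\dim\HF(H,z)\geq2$.
\end{itemize}
Then $\varphi_H$ has a simple $p$-periodic orbit for every sufficiently
large prime $p$.
\end{Theorem}

Proposition \ref{prop:key} already allows degenerate points, so we only
have to identify the summands in \eqref{eq:key}. This is done by two
known local facts, which we derive after the proof of the theorem. The
first is an instance of the iteration argument of Gromoll and Meyer
\cite{GM}; cf.\ \cite{GG,HHM}. The second only translates the hypothesis
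into our language.

\begin{Lemma}
\label{lemma:local}
Let $\Fix(\varphi)$ be finite and $z\in\Fix(\varphi)$.
\begin{itemize}
\item[(i)] If $\Fix(\varphi^p)=\Fix(\varphi)$ and \eqref{eq:adm} holds,
then
$$
C_{*+\ind(z^p)}(A_p,z^p)\cong C_{*+\ind(z^1)}(A_1,z^1).
$$
\item[(ii)] $C_*(A_1,z^1)\cong\HF(H,z)$ up to a shift of degree.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $p$ be a large prime with no simple $p$-periodic orbit. By Lemma
\ref{lemma:local}, the left-hand side of \eqref{eq:key} has dimension
$\sum_z\dim\HF(H,z)$, which rules out (b). In case (a), fix $m$,
independent of $p$, with $C_{m+\ind(z^1)}(A_1,z^1)\neq0$. The lemma and
\eqref{eq:key} give $m+\ind(z^p)=nNp$. Then
$p\,|\Delta_H(z)|\le n+|m|$ by \eqref{eq:index}, which fails for
large~$p$.
\end{proof}

To prove the lemma we use three standard properties of critical groups.
For the first two, see \cite{GM} or \cite[Chapter I]{Ch}. For the third,
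see \cite[proof of Theorem 1.9]{CG} or the treatment of local Floer
homology in \cite{LSV}.

\begin{itemize}
\item[(L1)] \emph{Shifting.} Let $w$ be an isolated critical point of
$F(u,v)$ at which $\p_v^2F$ is non-degenerate. Solve $\p_vF=0$ near $w$
as $v=v(u)$, and put $f(u)=F(u,v(u))$. If $w'$ is the corresponding
critical point of $f$, then
$C_{*+\ind(w)}(F,w)\cong C_{*+\ind(w')}(f,w')$.
\item[(L2)] \emph{Continuity.} If, in a fixed neighborhood, $w$ is the
unique critical point of each member of a smooth one-parameter family of
functions, then its critical group is constant in the family.
\item[(L3)] \emph{Generating functions.} Write $\varphi(x,y)=(X,Y)$ near
an isolated fixed point $z$ at which $\p Y/\p y$ is invertible, and let
$f(x,Y)$ be a local primitive of $(y-Y)\,dx+(X-x)\,dY$. Then
$\HF(H,z)\cong C_*(f,z)$ up to a shift of degree.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemma:local}]
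(i) The shift $j\mapsto j+N$ is an orthogonal map preserving $A_p$. Its
fixed space $E$ consists of the $N$-periodic sequences, and
$A_p|_E=pA_1$. By symmetry, $\nabla A_p$ is tangent to $E$ along $E$, and
the Hessian at $z^p$ preserves $E$ and $E^\perp$. By \eqref{eq:adm}, this
Hessian has the same nullity as its restriction to $E$, so it is
non-degenerate on $E^\perp$. Apply (L1) with $u\in E$, $v\in E^\perp$ and
$v(u)=0$.

(ii) Let $U=\p X/\p y$ and $W=\p Y/\p y$ be the blocks of $d\varphi(z)$,
and assume first that $W$ is invertible. Regard $A_1$ as a function of
$u=(x_0,y_0)$ and $v=(z_1,\dots,z_{N-1})$. By \eqref{eq:gen}, the
equation $\p_vA_1=0$ says that $\psi_0,\dots,\psi_{N-1}$ act by
$$
(x_0,y)\mapsto z_1\mapsto\dots\mapsto z_{N-1}\mapsto(X,y_0),
$$
where $y=\p_xS_0(x_0,y_1)$ and $X=\p_YS_{N-1}(x_{N-1},y_0)$. A vector in
the kernel of $\p_v^2A_1$ at $z^1$ thus gives a linearized orbit from
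$(0,\delta y)$ to $(\delta X,0)$. Then $W\delta y=0$, and the vector
vanishes. So (L1) applies. The reduced function satisfies
$df=(y-y_0)\,dx_0+(X-x_0)\,dy_0$. It is therefore the function in (L3),
and the claim follows.

In general, conjugate the flow by the symplectic shear
$\sigma_s(x,y)=(x,y+sx)$. This preserves local Floer homology and
replaces $W$ by $W+sU$. Since $U^TW$ is symmetric,
$(W+iU)^*(W+iU)=W^TW+U^TU$ is positive definite. Hence the polynomial
$\det(W+sU)$ is not identically zero, and $W+sU$ is invertible for small
$s\neq0$. For small $s$, the conjugated flow has a discrete action
$A_1^s$ with the same $N$, depending smoothly on $s$. The functions
$A_1^s\circ(\sigma_s\times\dots\times\sigma_s)$ all have the same finite
critical set. By (L2), their critical groups at $z^1$ agree, which
reduces the claim to the first case.
\end{proof}

\end{document}
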